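\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\torus}{(\mathbb{C}^\times)^n}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\mass}{\mathcal{M}}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Exponential Sums Equations and Stokes' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

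\begin{document}
\maketitle

\begin{abstract}
Gallinaro proved Zilber's Exponential-Algebraic Closedness Conjecture for products of a linear space $L \leq \C^n$ and an algebraic variety $W \subseteq \torus$. We give a short proof of this theorem in full generality, including the Zariski-density of the solutions. The theorems of Khovanskii and Kazarnovskii on exponential sums, on which the original proof rests, are replaced by two applications of Stokes' theorem, and tropical geometry is replaced by local coordinates on a normal crossings compactification.
\end{abstract}

\section{Introduction}

In the field of complex numbers, a first-order formula in one variable can only define a finite set or the complement of one. This fails in $\C_{\exp}$, the expansion of the field by the exponential function, where one can define $\Z$. Zilber proposed that it remains true with ``countable'' in place of ``finite''.

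\begin{conj}[Quasiminimality Conjecture, \cite{Zil97}]\label{qm}
If $S \subseteq \C$ is definable in $\C_{\exp}$, then one of $S$ and $\C \setminus S$ is countable.
\end{conj}

By \cite{Zil05}, this would follow from Schanuel's Conjecture together with a statement on the existence of solutions to exponential-polynomial equations. Bays and Kirby \cite[Theorem~1.5]{BK18} later showed that an existence statement is enough on its own. That statement is the \textit{Exponential-Algebraic Closedness Conjecture} (Conjecture \ref{eac}), which asks certain subvarieties of $\C^n \times \torus$ to meet the graph $\Gamma_{\exp}$ of the coordinatewise exponential. This paper is about the following case of it, due to Gallinaro \cite[Theorem~8.8]{Gal23}.

\begin{thm*}[Theorem \ref{main}]
Let $L \leq \C^n$ be a linear space and $W \subseteq \torus$ an algebraic variety. If $L \times W$ is additively free and rotund, then it meets $\Gamma_{\exp}$.
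\end{thm*}

Additive freeness says that no proper subspace defined over $\Q$ contains $L$, and rotundity is a family of dimension inequalities (Definition \ref{freerotund}). The conclusion, $\exp(L) \cap W \neq \varnothing$, expresses the solvability of a system of exponential sums equations with complex exponents. Gallinaro and Kirby \cite{GK24} went on to prove that the complex field with all complex power functions is quasiminimal.

The first results of this kind were Zilber's. They concern spaces $L$ defined over $\R$, and assume either conjectures from Diophantine geometry and transcendence theory \cite{Zil02} or genericity of the field of definition \cite{Zil15}. To our knowledge the proof in \cite{Gal23}, which is outlined in \cite{AG24}, is the only one of the general statement. For real $L$ it combines Newton polytopes and amoebas with Khovanskii's theorem on systems that are non-degenerate at infinity. For other $L$ it also needs stable intersections, Kazarnovskii's theory of mixed pseudo-volumes, and Tevelev's tropical compactifications. Dill and Gallinaro \cite{DG25} have developed the tropical approach further for real $L$, obtaining uniform results when $W$ is geometrically non-degenerate.

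Our proof uses none of these tools. Write $L$ as the kernel of a linear surjection $\ell:\C^n \to \C^d$. By rotundity, $W$ contains a variety $Y$ on which the multivalued map $F=\ell \circ \log$ is locally biholomorphic. There are then three steps.

\begin{itemize}
\item[1.] If $\ell$ is real, then $\Re F$ has a zero. Otherwise $|\Re F|$ would have Monge--Amp\`ere mass zero, while $\sqrt{1+|\Re F|^2}$ has positive mass. Stokes' theorem rules this out, as the two functions differ by at most $1$ (Lemma \ref{zero}). Kronecker's theorem then settles the real case.
\item[2.] If $L$ is not defined over $\R$, then one can go to infinity on $Y$ in a direction belonging to $\Re(L)$ without the Jacobian of $F$ tending to zero. Otherwise an explicit volume form would have a rapidly decreasing primitive, again contradicting Stokes' theorem (Proposition \ref{good}).
\item[3.] In such a direction the equations converge to a problem of the same kind in lower dimension. We solve that by induction and perturb the solution (Theorem \ref{core}).
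\end{itemize}

Besides textbook facts we quote two classical theorems, neither of which asserts that any equation has a solution. One is Ax's theorem, which the original proof also needs. The other is Hironaka's theorem on normal crossings compactifications, which the original proof does not use; it serves only to provide coordinates at infinity.

Several ideas come from earlier work. The division into a real and a non-real case, the use of density in the former, and the plan of degenerating along $\Re(L)$ and arguing by induction in the latter are Gallinaro's. Steps 1 and 2 are new proofs of counterparts of Lemma~6.15 and Theorem~7.4 of \cite{Gal23}, and Step 3 is a version in coordinates of Section~8 of that paper. Deducing transversality from Ax's theorem, and combining it with density, goes back to Kirby \cite{Kir19}. Solutions are obtained by perturbation at infinity in \cite{BM17} and \cite{AKM23}. Monge--Amp\`ere measures were applied to amoebas in \cite{PR04}, and reading tropical data from a normal crossings boundary is the geometric tropicalization of \cite{HKT09}.

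Section \ref{prelims} collects what we need from complex geometry. Section \ref{eacsec} states the conjecture and turns rotundity into transversality. Sections \ref{realsec}, \ref{infsec} and \ref{compsec} carry out the three steps in order.

\section{Preliminaries from Complex Geometry}\label{prelims}

Varieties are complex, quasi-projective, non-empty and, as in \cite{Gal23}, irreducible. We write $|\cdot|$ for the Euclidean norm. We begin with a form of Hurwitz's theorem.

\begin{lem}\label{hurwitz}
Let $B \subseteq \C^d$ be open, and let $G_\nu:B \to \C^d$ be holomorphic maps converging uniformly to $G$. If $G(a)=0$ and $G'(a)$ is invertible for some $a \in B$, then $G_\nu$ has a zero for all large $\nu$.
\end{lem}

\begin{proof}
The derivatives converge uniformly near $a$ by the Cauchy estimates. Hence for large $\nu$ the map $x \mapsto x-G'(a)^{-1}G_\nu(x)$ is a contraction of a fixed small closed ball around $a$ into itself, and it has a fixed point.
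\end{proof}

A smooth real function $\phi$ on a complex manifold $Y$ of dimension $d \geq 1$ is \textit{plurisubharmonic} if the form $\ddb\phi$ is semipositive, that is, if the complex Hessian of $\phi$ is positive semidefinite. A product of $d$ semipositive $(1,1)$-forms is non-negative, so we may define the \textit{mass}
$$\mass(\phi):=\int_Y (\ddb\phi)^d \in [0,\infty].$$
In coordinates, the density being integrated is a positive constant times the determinant of the complex Hessian.

The next lemma is the smooth case of a standard comparison principle (see \cite{BT82} and \cite{Tay83}). We include the usual proof.

\begin{lem}\label{comparison}
Let $\phi$ and $\psi$ be smooth plurisubharmonic functions on $Y$. Suppose that $\{\psi \leq c\}$ is compact for every $c \in \R$ and that $\phi-\psi$ is bounded above. Then $\mass(\phi) \leq \mass(\psi)$.
\end{lem}

\begin{proof}
Fix a compact set $K \subseteq Y$ and a number $a>1$, and choose $b \in \R$ such that $\sigma:=\phi+b-a\psi$ exceeds $1$ on $K$. Let $\kappa:\R \to \R$ be smooth and convex, with $\kappa(x)=0$ for $x \leq -1$ and $\kappa(x)=x$ for $x \geq 1$. Put $\theta:=a\psi+\kappa(\sigma)$. Since $0 \leq \kappa' \leq 1$, the form
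$$\ddb\theta=\kappa'(\sigma)\,\ddb\phi+(1-\kappa'(\sigma))\,a\,\ddb\psi+\kappa''(\sigma)\,i\partial\sigma \wedge \bar\partial\sigma$$
is semipositive. Near $K$ we have $\theta=\phi+b$. Outside a compact set we have $\theta=a\psi$, because $\sigma \leq -(a-1)\psi+O(1)$. Thus $(\ddb\theta)^d-(a\,\ddb\psi)^d$ is the differential of a compactly supported form, and Stokes' theorem gives
$$\int_K (\ddb\phi)^d \leq \mass(\theta)=a^d\mass(\psi).$$
Now let $a$ tend to $1$ and let $K$ exhaust $Y$.
\end{proof}

Projective varieties have finite Fubini--Study volume (see \cite[Sections~0.2 and~1.3]{GH78}). In our notation this reads as follows.

\begin{fact}\label{volume}
If $Y \subseteq \C^N$ is a smooth closed algebraic subvariety, then the function $\rho(y):=1+\log(1+|y|^2)$ is plurisubharmonic on $Y$ and $\mass(\rho)<\infty$.
\end{fact}

Finally, we state the existence of normal crossings compactifications.

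\begin{thm}[Hironaka, \cite{Hir64}]\label{hironaka}
A smooth variety $Y$ of dimension $d$ is a Zariski-open subset of a smooth projective variety $X$ with the following property. Each $p \in X$ has a Zariski-open neighbourhood $U$ carrying regular functions $t_1,\dots,t_d$, which vanish at $p$ and have linearly independent differentials everywhere, such that $U \setminus Y=\{t_1 \cdots t_m=0\}$ for some $0 \leq m \leq d$.
\end{thm}

\section{Exponential-Algebraic Closedness}\label{eacsec}

This section recalls Zilber's conditions and extracts from rotundity the only consequence of it that we use. A subspace of $\C^n$ is \textit{rational} if it is defined over $\Q$.

\begin{defn}\label{freerotund}
A subvariety of $\C^n \times \torus$ is \textit{additively free} if its projection to $\C^n$ lies in no translate of a proper rational subspace. It is \textit{free} if, in addition, its projection to $\torus$ lies in no coset of a proper algebraic subgroup. It is \textit{rotund} if, for each rational subspace $Q \leq \C^n$, its image in $\C^n/Q \times \torus/\exp(Q)$ has dimension at least $n-\dim Q$.
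\end{defn}

\begin{conj}[Zilber, \cite{Zil05}]\label{eac}
Every free and rotund subvariety of $\C^n \times \torus$ meets $\Gamma_{\exp}$.
\end{conj}

Additive freeness of $L \times W$ depends only on $L$, so we also say that $L$ is additively free. If $W_Q$ denotes the Zariski closure of the image of $W$ in $\torus/\exp(Q)$, then rotundity of $L \times W$ means that
\begin{equation}\label{rot}
\dim W_Q \geq n-\dim(L+Q) \quad \text{for all rational } Q \leq \C^n.
\end{equation}

From now on $d$ is the codimension of $L$, and $\ell=(\ell_1,\dots,\ell_d):\C^n \to \C^d$ is a linear map with kernel $L$. Let $Y$ be a smooth variety and $g:Y \to \torus$ a morphism. Each local holomorphic logarithm of $g$ gives a \textit{branch} $F:=\ell(\log g)$. Two branches differ locally by a constant in $\Lambda:=\ell(2\pi i\Z^n)$, and
\begin{equation}\label{criterion}
g(y) \in \exp(L) \iff F(y) \in \Lambda.
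\end{equation}
The differentials $\dd F_k$ are linear combinations of the forms $\dd g_j/g_j$, so
$$\omega:=\dd F_1 \wedge \dots \wedge \dd F_d$$
is a single-valued regular algebraic form on $Y$. A different choice of $\ell$ multiplies it by a non-zero constant.

\begin{defn}
The morphism $g$ is \textit{transverse} to $L$ if the smooth variety $Y$ has dimension $d$ and $\omega$ has no zeros. Equivalently, the branches $F$ are local biholomorphisms.
\end{defn}

\begin{exa}\label{example}
We borrow the running examples of \cite{Gal23}, namely the equations $e^z+e^{\alpha z}+1=0$ with $\alpha=\sqrt{2}$ or $\alpha=i$. Here $\ell(z)=z_2-\alpha z_1$, and the curve $w_1+w_2+1=0$ is parametrized by $g(t)=(t,-1-t)$. We get
$$\omega=\left(\frac{t}{1+t}-\alpha\right)\frac{\dd t}{t},$$
so $g$ is transverse to $L$ on $Y=\C \setminus \{0,-1,\alpha/(1-\alpha)\}$.
\end{exa}

To find transverse morphisms in general we use Ax's theorem.

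\begin{thm}[Ax, {\cite[Theorem~3]{Ax71}}]\label{ax}
Let $f_1,\dots,f_q$ be holomorphic functions on a connected complex manifold, linearly independent over $\Q$ modulo constants, whose Jacobian matrix has generic rank $r$. Then $\C(f_1,\dots,f_q,e^{f_1},\dots,e^{f_q})$ has transcendence degree at least $q+r$ over $\C$.
\end{thm}

The following argument is essentially Kirby's \cite[Proposition~6.2]{Kir19}.

\begin{prop}\label{transverse}
Let $L \times W$ be rotund and let $W^\circ \subseteq W$ be Zariski-open and dense. Then there is a smooth locally closed subvariety $Y \subseteq W^\circ$ whose inclusion in $\torus$ is transverse to $L$.
\end{prop}

\begin{proof}
Let $k \leq d$ be the maximal rank of $\ell \circ \log$ on the smooth locus of $W$. There are only countably many rational subspaces. So, by the fibre dimension theorem and Baire's theorem, there is a smooth point $w \in W^\circ$ at which the rank is $k$ and such that
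$$\dim\bigl(W \cap w\exp(Q)\bigr)=\dim W-\dim W_Q \quad \text{for all rational } Q \leq \C^n.$$
Let $\exp(z)=w$. By the constant rank theorem, a small neighbourhood $A$ of $z$ in $(z+L) \cap \exp^{-1}(W)$ is a connected manifold of dimension $\dim W-k$.

Let $Q$ be the smallest rational subspace with $A \subseteq z+Q$, and choose $\dim Q$ of the coordinates of $\C^n$ which form a coordinate system on $Q$. Their restrictions to $A$ are linearly independent over $\Q$ modulo constants, by minimality of $Q$, and their Jacobian matrix has rank $\dim A$. Since $A \subseteq z+(L \cap Q)$ and $\exp(A) \subseteq W \cap w\exp(Q)$, Theorem \ref{ax} gives
$$\dim Q+(\dim W-k) \leq \dim(L \cap Q)+(\dim W-\dim W_Q).$$
Hence $k \geq \dim W_Q+\dim(L+Q)-\dim L$, which is at least $d$ by \eqref{rot}.

So the differential of $\ell \circ \log$ is invertible on some $d$-dimensional subspace $E$ of the tangent space $T_wW$. Choose an affine subspace $M \subseteq \C^n$ through $w$, of codimension $\dim W-d$, with $T_wM \cap T_wW=E$. Then $W \cap M$ is smooth at $w$ with tangent space $E$, and we take for $Y$ a sufficiently small Zariski-open neighbourhood of $w$ in $W^\circ \cap M$.
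\end{proof}

\section{Real Powers}\label{realsec}

In this section $L$ is defined over $\R$, the map $\ell$ is chosen with real coefficients, and $d \geq 1$. We put $\Log(w):=(\log|w_1|,\dots,\log|w_n|)$. We first solve the real part of the equation $F=0$; in the language of amoebas, we show that the amoeba of $g(Y)$ meets $\Re(L)$.

\begin{lem}\label{zero}
If $g:Y \to \torus$ is transverse to $L$, then the map $u:=\ell(\Log g):Y \to \R^d$ has a zero.
\end{lem}

\begin{proof}
Passing to an affine open subset, we may assume that $Y$ is closed in some $\C^N$. Let $\rho$ be as in Fact \ref{volume}; its sublevel sets are compact. The coordinates of $g$ and their inverses are restrictions of polynomials, so $|u| \leq C\rho$ for some constant $C$.

The branches $F$ are local coordinates on $Y$, and $u=\Re F$. In these coordinates the complex Hessian of a function $\gamma(u)$ is a quarter of the real Hessian of $\gamma$. The function $\sqrt{1+|x|^2}$ has positive definite Hessian on $\R^d$, so $\sqrt{1+|u|^2}$ is plurisubharmonic and has positive mass.

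Suppose that $u$ has no zero. On $\R^d \setminus \{0\}$ the function $|x|$ is smooth and convex, and its Hessian is singular because it is linear on rays. Thus $|u|$ is smooth and plurisubharmonic, with $(\ddb|u|)^d=0$. For $0<\epsilon \leq 1$ it follows that
$$\bigl(\ddb(|u|+\epsilon\rho)\bigr)^d=\sum_{j=1}^d \binom{d}{j}\epsilon^j(\ddb|u|)^{d-j} \wedge (\ddb\rho)^j \leq \epsilon\bigl(\ddb(|u|+\rho)\bigr)^d.$$
Combining this with two applications of Lemma \ref{comparison}, we get
$$0<\mass\bigl(\sqrt{1+|u|^2}\bigr) \leq \mass(|u|+\epsilon\rho) \leq \epsilon\,\mass(|u|+\rho) \leq \epsilon\,(C+1)^d\mass(\rho).$$
As $\mass(\rho)$ is finite, this is false for small $\epsilon$.
\end{proof}

Additive freeness now takes care of the imaginary part.

\begin{thm}\label{real}
Let $L$ be additively free and defined over $\R$, and let $g:Y \to \torus$ be transverse to $L$. Then $g(Y) \cap \exp(L) \neq \varnothing$.
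\end{thm}

\begin{proof}
The group $\ell(\Z^n)$ is dense in $\R^d$. Otherwise, by Kronecker's theorem, a non-zero real linear form $\lambda$ would map it into $\Z$, and $\lambda \circ \ell$ would be a non-zero form with integer coefficients vanishing on $L$. Hence $\Lambda$ is dense in $i\R^d$.

Take a branch $F$ near a zero of $u$, which exists by Lemma \ref{zero}. Its image is an open subset of $\C^d$ which meets $i\R^d$, and so it meets $\Lambda$. We conclude by \eqref{criterion}.
\end{proof}

\section{Coordinates at Infinity}\label{infsec}

We return to an arbitrary space $L$, and describe the behaviour at infinity of a morphism $g:Y \to \torus$ transverse to $L$. Fix a compactification $X$ of $Y$ as in Theorem \ref{hironaka}, and let $p$, $U$, $t_1,\dots,t_d$ and $m$ be as in that statement.

The local ring of $X$ at $p$ is factorial and the $t_j$ are prime in it. So a regular function without zeros on $U \cap Y$ is a Laurent monomial in $t_1,\dots,t_m$ times a unit of this ring. After shrinking $U$ around $p$ we may therefore write
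\begin{align}
g&=t_1^{v_1} \cdots t_m^{v_m}\,h, \label{gchart}\\
\omega&=t_1^{\mu_1} \cdots t_m^{\mu_m}\,f\,\frac{\dd t_1}{t_1} \wedge \dots \wedge \frac{\dd t_m}{t_m} \wedge \dd t_{m+1} \wedge \dots \wedge \dd t_d. \label{omegachart}
\end{align}
Here $h:U \to \torus$ and $f:U \to \C^\times$ are morphisms, $v_j \in \Z^n$, $\mu_j \in \Z$, and $t^{(a_1,\dots,a_n)}$ stands for $(t^{a_1},\dots,t^{a_n})$. By \eqref{gchart}, each $\dd F_k$ is a combination of the $1$-forms appearing in \eqref{omegachart} with coefficients regular on $U$. Hence $\mu_j \geq 0$ for all $j$.

Let $V$ be the matrix with columns $v_1,\dots,v_m$, let $\mu:=(\mu_1,\dots,\mu_m)$, and let $y:=(t_{m+1},\dots,t_d)$.

\begin{defn}
A \textit{chart} is a Zariski-open set $U \subseteq X$, with regular functions $t_1,\dots,t_d$ having everywhere independent differentials, such that $U \setminus Y=\{t_1 \cdots t_m=0\}$, formulas \eqref{gchart} and \eqref{omegachart} hold, and the \textit{centre} $Z:=\{t_1=\dots=t_m=0\}$ is non-empty.

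The chart is \textit{good} if $m \geq 1$, $\mu=0$, and $V\xi \in \Re(L)$ for some $\xi \in \R_{>0}^m$.
\end{defn}

We have just seen that every point of $X$ lies in the centre of a chart.

\begin{exa}
In Example \ref{example} we have $X=\mathbb{P}^1$. At the points $0$, $-1$ and $\infty$ we find $\mu=0$, and $v_1$ is $(1,0)$, $(0,1)$ and $(-1,-1)$ respectively. At the fourth point of $X \setminus Y$ we find $\mu=1$ and $v_1=0$. If $\alpha=i$ then $\Re(L)=\R^2$, and the first three charts are good. If $\alpha=\sqrt{2}$ there is no good chart, which is why the real case needs its own argument.
\end{exa}

\begin{prop}\label{good}
If $L$ is not defined over $\R$, then there is a good chart.
\end{prop}

For $d=1$ this is the classical fact that a non-zero linear combination of forms $\dd g_j/g_j$ on a compact Riemann surface has a pole. We extend its proof by Stokes' theorem.

\begin{proof}
Choose $\ell$ so that $\ell':=(\ell_1,\dots,\ell_r)$ is a basis of the space of linear forms with real coefficients which vanish on $L$. By assumption $0 \leq r<d$. A form with real coefficients vanishes on $L$ if and only if it vanishes on $\Re(L)$, so $\Re(L)$ is the kernel of $\ell'$ in $\R^n$.

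Put $u_k:=\ell_k(\Log g)$. These are smooth functions on $Y$, real-valued for $k \leq r$, and $\partial u_k=\frac12\dd F_k$. Define
$$\eta:=\exp(-u_1^2-\dots-u_r^2), \qquad \beta:=\eta\,u_d\,\dd u_1 \wedge \dots \wedge \dd u_{d-1} \wedge \bar\omega.$$
Since $r<d$, we have $\dd\eta \wedge \dd u_1 \wedge \dots \wedge \dd u_{d-1}=0$. The form $\bar\omega$ is closed, and $\bar\partial u_k \wedge \bar\omega=0$ because $\bar\omega$ has type $(0,d)$. Therefore
$$\dd\beta=\pm\eta\,\dd u_1 \wedge \dots \wedge \dd u_d \wedge \bar\omega=\pm 2^{-d}\eta\,\omega \wedge \bar\omega,$$
which is a non-zero constant times a positive volume form. Assuming that no chart is good, we will reach a contradiction by showing that $\dd\beta$ is integrable and $\int_Y \dd\beta=0$.

We claim that each chart has a constant $c>0$ such that
\begin{equation}\label{coercive}
\mu \cdot \xi+|\ell'(V\xi)| \geq c|\xi| \quad \text{for all } \xi \in \R_{\geq 0}^m.
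\end{equation}
If not, then by homogeneity and compactness the left-hand side vanishes at some non-zero $\xi \in \R_{\geq 0}^m$. This means that $V\xi \in \Re(L)$, and that $\mu_j=0$ whenever $\xi_j>0$. For each $j$ with $\xi_j=0$, remove $\{t_j=0\}$ from $U$ and absorb the powers of $t_j$ into $h$ and $f$. The new centre is non-empty, as $t_1,\dots,t_d$ are local coordinates near the old one. After renumbering we have a good chart, contrary to our assumption. This proves the claim.

As $X$ is compact, it is covered by finitely many polydiscs $P$ of radius less than $1$, each taken in the coordinates of a chart $U$, around a point of its centre, and relatively compact in $U$. Take a smooth partition of unity subordinate to this cover, and let $\chi$ be the member supported in $P$. It suffices to prove that $\dd(\chi\beta)$ is integrable on $P \cap Y$ with integral zero. This is clear if $m=0$, so let $m \geq 1$.

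On $P \cap Y$ we use the coordinates $(s,y)$, where $s_j:=\log t_j \in \C/2\pi i\Z$ for $j \leq m$, and we put $\xi:=-\Re s \in \R_{>0}^m$. Since $\dd t_j=t_j\,\dd s_j$, the differential of any smooth function on $U$ has bounded coefficients on $P \cap Y$ in these coordinates. By \eqref{gchart} we have $\Log g=-V\xi+\Log h$. Hence $\dd\chi$ and all the $\dd u_k$ have bounded coefficients, and
$$u_d=O(1+|\xi|), \qquad \eta=O\bigl(e^{-|\ell'(V\xi)|}\bigr).$$
By \eqref{omegachart}, the coefficient of $\bar\omega$ is $O(e^{-\mu \cdot \xi})$. So \eqref{coercive} shows that all coefficients of $\chi\beta$ and of $\dd(\chi\beta)$ are $O\bigl((1+|\xi|)e^{-c|\xi|}\bigr)$.

In particular $\dd(\chi\beta)$ is integrable. By Stokes' theorem, its integral over $\{\xi_1,\dots,\xi_m \leq R\}$ is a sum of integrals of $\chi\beta$ over the faces $\xi_j=R$. These are $O(R^me^{-cR})$, and so they tend to $0$ as $R \to \infty$.
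\end{proof}

\section{Complex Powers}\label{compsec}

We can now remove the assumption that $L$ is defined over $\R$ from Theorem \ref{real}. The centre of a good chart carries a smaller problem of the same kind, and its solutions give approximate solutions on $Y$.

\begin{thm}\label{core}
Let $L \leq \C^n$ be additively free, and let $g:Y \to \torus$ be transverse to $L$. Then $g(Y) \cap \exp(L) \neq \varnothing$.
\end{thm}

\begin{proof}
We use induction on $d$. If $d=0$ then $\exp(L)=\torus$ and there is nothing to prove. Let $d \geq 1$. By Theorem \ref{real} we may assume that $L$ is not defined over $\R$. Proposition \ref{good} then gives a good chart, with centre $Z$, and vectors $\xi \in \R_{>0}^m$ and $b \in \R^n$ such that $V\xi+ib \in L$.

The centre is smooth of dimension $d-m$. Near any point $q \in Z$, the functions $(t_1,\dots,t_m,y)$ are holomorphic coordinates on $X$, and $y$ gives coordinates on $Z$. Choose a logarithm of $h$ near $q$ and put $H:=\ell(\log h)$. Suppose that $y$ is close to $y(q)$ and that all coordinates of $s \in \C^m$ have sufficiently negative real part. Then $(e^s,y)$ is a point of $Y$, and by \eqref{gchart}
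$$F(s,y):=\ell(Vs)+H(e^s,y)$$
is a value of $\ell(\log g)$ at that point. By \eqref{omegachart} with $\mu=0$, the Jacobian determinant of $F$ is $f(e^s,y)$. As $e^s \to 0$, the Jacobian matrix of $F$ tends to that of
$$G(s,y):=\ell(Vs)+H(0,y).$$
Thus $G$ has Jacobian determinant $f(0,y) \neq 0$.

It follows that $\ell \circ V$ has rank $m$, and that $y \mapsto H(0,y)$ induces a local biholomorphism to $\C^d/\ell(V\C^m)$. In other words, the space $L_1:=L+V\C^m$ has codimension $d-m<d$, and the restriction of $h$ to each component of $Z$ is transverse to $L_1$. This space is additively free because it contains $L$. By the induction hypothesis we may therefore choose $q$, and the logarithm of $h$ near it, so that $\log h(q) \in L_1$. Then $G$ vanishes at $a:=(s_0,y(q))$ for some $s_0 \in \C^m$.

By Dirichlet's theorem on simultaneous approximation, there are real numbers $R_\nu \to +\infty$ and vectors $k_\nu \in \Z^n$ such that $R_\nu b-2\pi k_\nu \to 0$. For large $\nu$, the maps
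$$G_\nu(s,y):=F(s-R_\nu\xi,y)-\ell(2\pi ik_\nu)$$
are defined on a fixed small ball around $a$, as all coordinates of $\xi$ are positive. Since $\ell(V\xi)=-i\ell(b)$, we have
$$G_\nu(s,y)=\ell(Vs)+H\bigl(e^{s-R_\nu\xi},y\bigr)+i\ell(R_\nu b-2\pi k_\nu),$$
so $G_\nu \to G$ uniformly on that ball. By Lemma \ref{hurwitz}, some $G_\nu$ has a zero. Hence $F$ takes a value in $\Lambda$, and we conclude by \eqref{criterion}.
\end{proof}

Gallinaro's theorem follows at once.

\begin{thm}\label{main}
Let $L \leq \C^n$ be a linear space and $W \subseteq \torus$ an algebraic variety. If $L \times W$ is additively free and rotund, then it meets $\Gamma_{\exp}$.
\end{thm}

\begin{proof}
Apply Theorem \ref{core} to the inclusion of the variety $Y \subseteq W$ given by Proposition \ref{transverse}. We obtain $z \in L$ with $\exp(z) \in W$, so $(z,\exp(z)) \in (L \times W) \cap \Gamma_{\exp}$.
\end{proof}

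\begin{exa}
Let us follow the proof for $e^z+e^{iz}+1=0$, in the good chart at $t=0$. Here $v_1=(1,0)$, and we may take $\xi=1$ and $b=(0,1)$. We have
$$F(s)=i\pi-is+\log(1+e^s), \qquad G(s)=i\pi-is,$$
so $s_0=\pi$. With $R_\nu=2\pi\nu$ and $k_\nu=(0,\nu)$, the proof produces a solution close to $\pi-2\pi\nu$ for each large integer $\nu$.
\end{exa}

We also recover the density statement \cite[Corollary~8.10]{Gal23}.

\begin{coro}
Under the assumptions of Theorem \ref{main}, the Zariski closure of $\exp(L) \cap W$ is $W$.
\end{coro}

\begin{proof}
Proposition \ref{transverse} allows us to take $Y$ inside any dense Zariski-open subset of $W$.
\end{proof}

\end{document}
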